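\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{cond}[thrm]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[thrm]{Remark}
\newtheorem{exam}{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\cH{\mathcal H}\def\sbd{\mathfrak s}
\def\<{\langle}\def\>{\rangle}\def\eps{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title{\Large\bf Coupling for affine processes: a necessary and sufficient condition and a universal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which affine processes on $\R_+^m\times\R^n$ admit successful couplings. The class contains multi-type CBI processes and Ornstein--Uhlenbeck processes. The large branching jumps are assumed to have finite mean, while the drift and the immigration are arbitrary. When immigration reaches every type, coupling is possible if and only if some transition law is non-singular and every unstable mode of the drift is excited by immigration with infinite logarithmic moment. Without unstable modes we obtain the total variation rate $\sqrt{\log t/t}$, in an integrated form that is optimal. For irreducible critical CBI processes we obtain the optimal rate $1/t$. The main tool is the entropy method for random walks on groups, which we adapt to branching processes.
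\end{abstract}

\section{Introduction and Main results}

\subsection{Introduction}

Let $D=\R_+^m\times\R^n$, $d=m+n$, $I=\{1,\dots,m\}$ and $J=\{m+1,\dots,d\}$. The elements of $I$ are called \emph{types}. We write $e_1,\dots,e_d$ for the standard basis, $\R^K$ for the span of $\{e_k:k\in K\}$, and $x_K$ for the projection of $x$ on $\R^K$. The pairing $\<\cdot,\cdot\>$ is bilinear.

Fix $b\in D$ and positive semidefinite $d\times d$ matrices $\alpha_0,\dots,\alpha_m$, where the entries of $\alpha_i$ vanish unless both indices lie in $J\cup\{i\}$. Fix measures $\nu_0,\dots,\nu_m$ on $D\setminus\{0\}$ with
\[
\int 1\wedge(|z_I|+|z|^2)\,\nu_0(dz)<\infty,\qquad
\int\big(|z|\wedge|z|^2+|z_{I\setminus\{i\}}|\big)\nu_i(dz)<\infty,\quad i\in I.
\]
Let $B$ be a real $d\times d$ matrix with $B_{IJ}=0$ and $B_{ki}\ge\int z_k\nu_i(dz)$ for distinct $k,i\in I$. For $u\in\mathbb C^d$ with $\mathrm{Re}\,u_I\le0$ and $\mathrm{Re}\,u_J=0$, put
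\begin{align*}
F(u)&=\<b,u\>+\<u,\alpha_0u\>+\int\big(e^{\<u,z\>}-1-\<u,z_J\>\mathbf 1_{\{|z|\le1\}}\big)\nu_0(dz),\\
R_i(u)&=\<u,\alpha_iu\>+\int\big(e^{\<u,z\>}-1-\<u,z\>\big)\nu_i(dz),\qquad i\in I.
\end{align*}
By Duffie et al.\ \cite{DFS}, in the formulation of \cite[Section 1.2]{FJR}, there is a conservative Feller semigroup $(P_t)$ on $D$ such that
\begin{gather}
\int e^{\<u,y\>}P_t(x,dy)=\exp\Big\{\<\psi_t(u),x\>+\int_0^tF(\psi_s(u))ds\Big\},\label{aff}\\
\partial_t\psi_t=B^\top\psi_t+\sum_{i\in I}R_i(\psi_t)e_i,\qquad\psi_0(u)=u.\label{ric}
\end{gather}
The corresponding Markov process $X$ is an \emph{affine process} with immigration mechanism $F$. For $n=0$ it is a multi-type \emph{continuous-state branching process with immigration} (CBI process), and for $m=0$ it is an Ornstein--Uhlenbeck process. Let $\sbd(B)$ be the largest real part of an eigenvalue of $B$. We call $X$ \emph{subcritical}, \emph{critical} or \emph{supercritical} when $\sbd(B)$ is negative, zero or positive.

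Write $\|\cdot\|$ for the total variation norm, and set
\[
\Delta_t(x,y)=\|P_t(x,\cdot)-P_t(y,\cdot)\|,\qquad\bar\Delta_t=\sup_{|x-y|\le1}\Delta_t(x,y).
\]
The process has the \emph{coupling property} if copies with any two initial laws can be constructed so that they eventually coincide. Let $\cH$ be the space of bounded Borel functions $h$ on $\R_+\times D$ with $h(s,\cdot)=P_{t-s}h(t,\cdot)$ for $s\le t$. The coupling property is equivalent to $\Delta_t(x,y)\to0$ for all $x,y$, and also to the statement that $\cH$ contains only constants; see Lindvall \cite[Theorem 21.12]{L}.

Schilling and Wang \cite{SW11} proved that a L\'evy process has the coupling property exactly when one of its transition laws is \emph{non-singular}, that is, has a nonzero absolutely continuous part. Wang \cite{W} and Schilling and Wang \cite{SW12} obtained the rate $t^{-1/2}$ for Ornstein--Uhlenbeck processes with $\sup_{t\ge0}|e^{tB}|<\infty$ and a sufficiently regular L\'evy measure. The role of the condition $\sbd(B)\le0$ in Liouville theorems for these processes was found by Priola and Zabczyk \cite{PZ}.

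With branching, most results concern subcritical processes; see \cite{BW,CL,FJKR,MSV}. For one-dimensional CBI processes with $B\le0$, Li and Ma \cite{LM} used Grey's condition, under which the difference of two ordered copies dies out. Chen and Ma \cite{CM} recently replaced that condition by a density assumption on $\nu_1$, in the case $\alpha_1=0$, $\nu_0=0$, $b>0$. At criticality their estimate reads
\begin{equation}\label{CMrate}
\Delta_t(x,y)\le\frac{C}{\sqrt t}\Big(1+|x-y|\int_0^t|\psi_s(-1)|\,ds\Big).
\end{equation}
These coupling arguments need the difference of two copies to remain under control. For a general affine process that difference can grow polynomially at criticality, and exponentially above it. We are led to two questions.

\smallskip
{\bf Question 1:} {\it Which affine processes have the coupling property?}

\smallskip
{\bf Question 2:} {\it Is there a coupling rate common to all critical affine processes?}

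\subsection{Main results}

For types $i,k$, write $i\preceq k$ if $i=k$ or there is a chain of distinct types $i=i_0,\dots,i_r=k$ with all $B_{i_{l+1}i_l}>0$. Equivalently, $(e^{tB})_{ki}>0$ for all $t>0$. A type $k$ is called
\begin{itemize}
\item \emph{fed} if $b_i+\nu_0(z_i>0)>0$ for some $i\preceq k$;
\item \emph{heavy} if $\int\log^+z_i\,\nu_0(dz)=\infty$ for some $i\preceq k$.
\end{itemize}
Let $N_i$ be the linear span of the range of $\alpha_i$ and the support of $\nu_i$.

Types that are not fed can be removed at once. They form a branching process without immigration, and the face $D_*$ on which they vanish is invariant and contains $0$. Hence $X$ has the coupling property if and only if $P_t(x,D_*)\to1$ for all $x$ and the restriction of $X$ to $D_*$ has the coupling property. The first requirement is extinction in finite time, for which see \cite{ChM}. The restriction is an affine process all of whose types are fed.

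\begin{cond}\label{cN}
The law $P_t(0,\cdot)$ is non-singular for some $t>0$.
\end{cond}

\begin{cond}\label{cU}
Whenever $B^\top u=\lambda u$ with $u\in\mathbb C^d\setminus\{0\}$ and $\mathrm{Re}\,\lambda>0$, either
\[
\int\log^+|\<u,z\>|\,\nu_0(dz)=\infty,
\]
or $\<u,z\>\ne0$ for some heavy type $i$ and some $z\in N_i$.
\end{cond}

\begin{thrm}\label{main}
An affine process all of whose types are fed has the coupling property if and only if Conditions \ref{cN} and \ref{cU} hold.
\end{thrm}

Under the usual logarithmic moment no type is heavy, and the theorem takes the following form.

\begin{cor}\label{corlog}
Suppose that all types are fed and $\int\log^+|z|\,\nu_0(dz)<\infty$. Then $X$ has the coupling property if and only if $\sbd(B)\le0$ and Condition \ref{cN} holds.
\end{cor}

The next theorem answers Question 2. It allows reducible branching and arbitrary Jordan blocks, and it needs no moment of $\nu_0$.

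\begin{thrm}\label{rate}
Suppose that $\sbd(B)\le0$ and Condition \ref{cN} holds. Then there is $C>0$ such that, for $t\ge2$ and $x,y\in D$,
\begin{equation}\label{ratebd}
\int_0^t\bar\Delta_s^2\,ds\le C\log t,\qquad
\Delta_t(x,y)\le C(1+|x-y|)\sqrt{\frac{\log t}{t}}.
\end{equation}
\end{thrm}

\begin{thrm}\label{irr}
Let $X$ be a critical CBI process satisfying Condition \ref{cN}. Suppose that $i\preceq k$ for all $i,k\in I$, and that $N_i\neq\{0\}$ for some $i\in I$. Then there is $C>0$ such that
\[
\Delta_t(x,y)\le\frac{C(1+|x-y|)}{t},\qquad t>0,\ x,y\in D.
\]
\end{thrm}

Condition \ref{cN} concerns a single time. It holds whenever one of the density theorems in \cite{FMS,FJ,FJKR} applies, and also in the following situation.

\begin{prop}\label{suff}
Condition \ref{cN} holds if all types are fed and one of $\nu_0,\dots,\nu_m$ is non-singular.
\end{prop}

In particular, Theorem \ref{irr} improves \eqref{CMrate} to order $1/t$, under weaker hypotheses.

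\begin{exam}
Let $X_1$ be a one-dimensional CBI process with drift coefficient $B_{11}=\beta$, nonzero immigration and a non-singular branching L\'evy measure. With an independent Brownian motion $\mathsf W$, let
\[
dX_2=(cX_1+\kappa X_2)\,dt+\sqrt{X_1}\,d\mathsf W.
\]
Then $(X_1,X_2)$ has the coupling property if and only if $\beta\vee\kappa\le0$ or $\int\log^+z_1\,\nu_0(dz)=\infty$. Thus an unstable continuous coordinate can be coupled because of heavy immigration in another coordinate. For $\beta=\kappa=0$ and $c\ne0$, the mean difference of two copies can grow linearly, and \eqref{ratebd} still holds.
\end{exam}

\begin{proof}
By Proposition \ref{suff}, some $X_1(t)$ has a non-singular law. Given the path of $X_1$, the variable $X_2(t)$ is Gaussian, and it is almost surely nondegenerate on $\{X_1(t)>0\}$. So Condition \ref{cN} holds. The eigenvalues of $B$ are $\beta$ and $\kappa$, and $N_1=\R^2$. Apply Theorem \ref{main}.
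\end{proof}

\begin{remark}
We comment on the sharpness of the results and on the origin of the methods.

(a) For Brownian motion $\bar\Delta_t\asymp t^{-1/2}$ as $t\to\infty$, so the first bound in \eqref{ratebd} is optimal. That bound gives $\bar\Delta_t\le K/\sqrt t$ outside a set of times of upper logarithmic density at most $C/K^2$. We have not been able to remove the logarithm at all times. The order in Theorem \ref{irr} is attained: for $d=m=1$, $B=0$, $R_1(u)=u^2$ and $F(u)=bu$, the test function $e^{-y/t}$ gives $\Delta_t(1,0)\ge2^{-b}(1-e^{-1/(2t)})$. As in the L\'evy case \cite{SW11}, our criterion does not express non-singularity in terms of the parameters.

(b) The entropy method is due to Avez \cite{Av}, Derriennic \cite{D80} and Kaimanovich and Vershik \cite{KV}; see \cite{BDKY} for its quantitative use. It normally relies on homogeneity in space, which fails here. We use instead that the law at time $k+1$ is the law at time $k$ convolved with the descendants of the oldest immigrants. Those immigrants play the role of the initial condition.

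(c) Lemma \ref{osc} is a form of the zero--two law \cite{D76}. The method of finding periods of harmonic functions and passing to a quotient goes back to Azencott \cite{Az}. For $m=0$ the space-time process is a random walk on a solvable group, and Theorem \ref{main} is then close to the boundary theory in \cite{Az,J}. Cluster decompositions and Palm identities were used for coupling in \cite{CM}, following \cite{W}.
\end{remark}

\section{Cluster decomposition and regularity of affine processes}

Constants $C,c>0$ may change from line to line. We identify absolutely continuous measures with their densities and abbreviate $P_t(x,\cdot)$ to $P_t(x)$. Let $(Q_t)$ be the semigroup obtained by taking $F=0$, and let $\gamma_t=P_t(0)$. By \eqref{aff}, $\gamma_t$ is infinitely divisible, and for finite signed measures $\mu,\mu'$ on $D$,
\begin{equation}\label{conv}
\mu P_t=\mu Q_t*\gamma_t,\qquad(\mu*\mu')Q_t=\mu Q_t*\mu'Q_t,\qquad Q_t(w)=\delta_{e^{tB}w}\quad(w\in\R^J).
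\end{equation}
Convolution with a probability measure contracts the norm, so
\begin{equation}\label{mono}
\Delta_t(x+z,y+z)\le\Delta_t(x,y),\qquad x,y,z\in D.
\end{equation}
Any $x,y\in D$ can be written as
\begin{equation}\label{split}
x=z+v,\quad y=z+v',\qquad z=x\wedge y,\quad v=(x-y)^+,\quad v'=(x-y)^-,
\end{equation}
with $z,v,v'\in D$. Hence $\bar\Delta_t\le2\sup_{|v|\le1}\Delta_t(v,0)$. Also $\bar\Delta_t$ is nonincreasing, and $\Delta_t(x,y)\le(1+|x-y|)\bar\Delta_t$ because $D$ is convex.

Suppose for a moment that $\nu_0$ has bounded support. By the stochastic equation and moment bounds in \cite[Sections 4 and 5]{FJR}, $X$ is integrable and
\begin{equation}\label{sde}
X(t)=e^{tB}x+\int_0^te^{(t-s)B}\tilde b\,ds+\sum_{i=0}^m\int_0^te^{(t-s)B}dM^i(s).
\end{equation}
Here $\tilde b$ is a constant vector with $\tilde b_I=b_I+\int z_I\nu_0(dz)$, and $M^i$ is a martingale with values in $N_i$. With the convention $X_0\equiv1$, its continuous part has covariation $2\alpha_iX_i(s)ds$ and its jumps have intensity $X_i(s-)ds\,\nu_i(dz)$. The $M^i$ are driven by independent noises. Estimating the jumps larger than one in $L^1$ and the rest in $L^2$, we get, for bounded deterministic matrices $G_s$,
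\begin{equation}\label{mart}
\E\Big|\int_0^tG_s\,dM^i(s)\Big|\le C\Big(\int_0^t|G_s|^2\,\E X_i(s)\,ds\Big)^{1/2}+C\int_0^t|G_s|\,\E X_i(s)\,ds.
\end{equation}
So $\E|X(t)|$ grows at most exponentially, and at most polynomially if $\sbd(B)\le0$. Taking $F=0$, we find $K_0$ such that, for $t\ge0$ and $0\le s\le1$,
\begin{equation}\label{mom}
\int|y|\,Q_t(x,dy)\le Ce^{K_0t}(1+|x|),\qquad\int|y-x|\,Q_s(x,dy)\le C\big(\sqrt{s|x|}+s|x|\big).
\end{equation}

Now let $\nu_0$ be arbitrary. Truncating it and taking means in \eqref{sde} shows that $\gamma_t(x_i>0)>0$ for every $t>0$ and every fed type $i$. Let $X^\circ$ be the process started at $x$ with $\nu_0$ restricted to $\{|z|\le1\}$. Let $(\tau_l,z^l)$ be the points of an independent Poisson measure with intensity $dt\,\mathbf 1_{\{|z|>1\}}\nu_0(dz)$. Given these, let $Y^l$ be independent processes with semigroup $(Q_t)$ started at $z_I^l$. Then
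\begin{equation}\label{cluster}
X(t)=X^\circ(t)+\sum_{\tau_l\le t}Y^l(t-\tau_l)+\sum_{\tau_l\le t}e^{(t-\tau_l)B}z_J^l
\end{equation}
has semigroup $(P_t)$. Indeed, by \eqref{conv} it evolves like $X^\circ$ between the times $\tau_l$, and it jumps by $z^l$ at $\tau_l$.

\begin{lemma}\label{id}
Let $\gamma$ be an infinitely divisible law on $D$ with absolutely continuous part $g$.

{\rm(i)} If no marginal of $\gamma$ with index in $I$ is a point mass, then $\gamma(x+D)>0$ for all $x\in D$. If $g\ne0$, then $\int_{x+D}g>0$ for all $x\in D$.

{\rm(ii)} If $g\neq0$, then $\omega(w)=\int g(y)\wedge g(y-w)\,dy$ is continuous and strictly positive on $\R^d$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the L\'evy measure of $\gamma$, which is carried by $D$. If $\eta\le\Pi$ is finite, then $\gamma$ has a compound Poisson factor with L\'evy measure $\eta$. Hence $\gamma*\eta\ll\gamma$, and therefore $g*\eta\ll g$.

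(i) We may assume $m\ge1$. In both cases $\Pi(z_i>0)>0$ for all $i\in I$. Choose $\eta$ with the same property. A high convolution power of $\eta$ charges $x+D$, and the claims follow.

(ii) Translation is continuous in $L^1$, so $\omega$ is continuous. The set $O=\{\omega>0\}$ is open, symmetric and contains $0$. Let $w\in O$ and $0\ne z\in\operatorname{supp}\Pi$. Let $\eta$ be the restriction of $\Pi$ to a ball around $z$, so small that $\eta$ is finite and $w+z-z'\in O$ for all $z'$ in the ball. Then $\int(g*\eta)(y)g(y-w-z)dy>0$, whence $w+z\in O$. The same argument works with $\eta=\delta_z$ for $z$ in the range of the Gaussian covariance of $\gamma$. So $O$ is invariant under the group generated by all these $z$. That group is dense, since otherwise the characteristic function of $\gamma$ would have modulus one at a nonzero point, contradicting $g\ne0$. Thus $O=\R^d$.
\end{proof}

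\begin{lemma}\label{fluid}
{\rm(i)} For $f\in L^1(D)$, both $\|fQ_s-f\|$ and $\|fP_s-f\|$ tend to $0$ as $s\downarrow0$.

{\rm(ii)} For every $t>0$ there is $x\in D$ such that, with $U$ the uniform law on $x+[0,1]^d$, the absolutely continuous part of $UQ_t$ has mass greater than $1/2$.
\end{lemma}

\begin{proof}
Let $\varphi$ be smooth with compact support in the interior of $D$. Its image measure under $e^{sB}$ has a density $\varphi_s$ of the same kind. Write $\hat f(u)=\int e^{\<u,x\>}f(x)dx$, and let
\[
L_if=\operatorname{tr}(\alpha_i\nabla^2f)+\int\big(f(\cdot-z)-f+\<z,\nabla f\>\big)\nu_i(dz).
\]
For $f=x_i\varphi_s$ we have $L_if\in L^1(D)$ and $\widehat{L_if}=R_i\hat f$. Since $\hat\varphi_s(u)=\hat\varphi(e^{sB^\top}u)$, equation \eqref{ric} gives
\[
\frac{d}{ds}\hat\varphi_s(\psi_{t-s}(u))=-\sum_{i\in I}\big(R_i\cdot\widehat{x_i\varphi_s}\big)(\psi_{t-s}(u)).
\]
By uniqueness of transforms, $\varphi Q_t-\varphi_t=\sum_i\int_0^t(L_i(x_i\varphi_s))Q_{t-s}\,ds$. Hence
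\begin{equation}\label{duh}
\|\varphi Q_t-\varphi_t\|\le\sum_{i\in I}\int_0^t\|L_i(x_i\varphi_s)\|\,ds.
\end{equation}
This proves (i) for $Q_s$, by density of such $\varphi$ in $L^1(D)$. The statement for $P_s$ follows because $\gamma_s\to\delta_0$ weakly.

For (ii), take $\varphi$ to be a probability density and apply \eqref{duh} to $K^{-d}\varphi(\cdot/K)$. The right-hand side is at most
\[
\frac CK+C\sum_{i\in I}\int\Big(|z|\wedge\frac{|z|^2}K\Big)\nu_i(dz),
\]
which tends to $0$ as $K\to\infty$. Averaging $K^{-d}\varphi(\cdot/K)$ over the unit lattice cubes changes it by $O(1/K)$ in $L^1$. So some mixture of uniform laws on such cubes is sent by $Q_t$ to a law with singular mass less than $1/2$. Singular mass is additive, so one of the cubes has the same property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{suff}]
Let $0\ne f\le\nu_i$ be a finite absolutely continuous measure. By Lemma \ref{fluid}(i), $fQ_r$ is non-singular for small $r$. Suppose that $\gamma_1$ is carried by a Lebesgue null set $Z$. Start $X$ at $0$ and sum $\mathbf 1_{\{X(1)\notin Z\}}$ over its jump times in $[0,1]$. The strong Markov property and the compensation formula give, with $x_0=1$,
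\[
\int_0^1ds\int x_i\,\big(P_{1-s}(x)*fQ_{1-s}\big)(Z^c)\,\gamma_s(dx)=0.
\]
But the inner integral is positive for $s$ close to $1$, a contradiction.
\end{proof}

\begin{lemma}\label{ball}
Under Condition \ref{cN}, some $\gamma_T$ dominates a positive multiple of the uniform law on a ball in $D$.
\end{lemma}

\begin{proof}
Let $g\ne0$ be the absolutely continuous part of $\gamma_t$. The mass of the absolutely continuous part of $fQ_t$ is a bounded positive linear functional of $f\in L^1(D)$, so it equals $\int fk$ for some $k\ge0$. By Lemma \ref{fluid}(ii), $k>0$ on a bounded set $A$ of positive measure. Choose $x_*\in D$ with $x_*-A\subset D$. Then
\[
\int_Ddz\int_Ag(x+z)\,dx\ge|A|\int_{x_*+D}g>0
\]
by Lemma \ref{id}(i). So $f=\mathbf 1_Ag(\cdot+z)$ is nonzero for some $z\in D$. As $\gamma_t\ge\delta_z*f$, the measure $\gamma_tQ_t\ge Q_t(z)*fQ_t$ is non-singular. Thus $\gamma_{2t}=\gamma_tQ_t*\gamma_t$ dominates the convolution of two nonzero, nonnegative, bounded integrable functions. Such a convolution is continuous and nonzero.
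\end{proof}

Multiplying all parameters by $T$ only rescales time. So under Condition \ref{cN} we may assume that
\begin{equation}\label{minor}
\gamma_1\ge\eps\rho,\qquad\text{where $0<\eps<1$ and $\rho$ is the uniform law on a ball $S\subset D$.}
\end{equation}
For every finite signed measure $\mu$ on $D$, it follows from \eqref{conv} and \eqref{minor} that
\begin{equation}\label{rec}
\|\mu P_1\|\le(1-\eps)\|\mu\|+\eps\|\mu Q_1*\rho\|.
\end{equation}

\section{Proof of main results}

\subsection{An entropy inequality}

For a bounded probability density $\lambda$ on $\R^d$ with finite first moment, let $H(\lambda)=-\int\lambda\log\lambda$. Comparison with a density proportional to $e^{-|y|/a}$, for $a=1+\int|y|\lambda(dy)$, gives
\begin{equation}\label{Hbd}
-\infty<H(\lambda)\le C+d\log\Big(1+\int|y|\,\lambda(dy)\Big).
\end{equation}

\begin{lemma}\label{ent}
Let $\lambda$ be as above, $\mu$ a probability measure, and $K$ a probability kernel such that $\mu K$ has finite first moment. Put $\lambda'=\mu K*\lambda$. Then
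\[
\Big(\int\|K(x)*\lambda-\lambda'\|\,\mu(dx)\Big)^2\le2\big(H(\lambda')-H(\lambda)\big).
\]
\end{lemma}

\begin{proof}
Let $(\xi,\eta)$ have law $\mu(dx)K(x,dy)$, and let $\zeta\sim\lambda$ be independent of it. By the inequalities of Pinsker and Jensen, the left-hand side is at most twice the mutual information of $\xi$ and $\eta+\zeta$. By data processing, this information is at most that of $\eta$ and $\eta+\zeta$, which equals $H(\lambda')-H(\lambda)$.
\end{proof}

We will also need the following consequence for random walks.

\begin{lemma}\label{rw}
Let $\kappa$ be a law on $\R^d$ with finite first moment, and let $W$ be the linear span of $\operatorname{supp}\kappa-\operatorname{supp}\kappa$. There are $R,C>0$ such that, for $w\in W$ and integers $\ell\ge1$, one can construct $\Sigma,\Sigma'$, each with law $\kappa^{*\ell}$, satisfying
\[
\mathbb P(|w+\Sigma-\Sigma'|>R)\le C(1+|w|)\,\ell^{-1/3}.
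\]
\end{lemma}

\begin{proof}
Let $\lambda_\ell$ be the convolution of $\kappa^{*\ell}$ with the uniform law on the unit ball. The function $\beta_\ell(w)=\|\delta_w*\lambda_\ell-\lambda_\ell\|$ is even and subadditive in $w$, and nonincreasing in $\ell$. Apply Lemma \ref{ent} with $K(x)=\delta_x$ and $\mu=\kappa$ to $\lambda_0,\dots,\lambda_{\ell-1}$, and sum. This gives
\[
\ell\Big(\iint\beta_\ell(z-z')\,\kappa(dz)\kappa(dz')\Big)^2\le8\big(H(\lambda_\ell)-H(\lambda_0)\big)\le C\log(1+\ell).
\]
Choose a basis of $W$ from $\operatorname{supp}\kappa-\operatorname{supp}\kappa$. Fix neighbourhoods $O_j\subset W$ of its elements, so small that any choice of $w_j\in O_j$ is a basis with uniformly bounded coordinate maps. Each $O_j$ is charged by the law of $z-z'$, so it contains some $w_j$ with $\beta_\ell(w_j)\le C\ell^{-1/3}$. Every $w\in W$ lies within a fixed distance $R_0$ of an integer combination $w'$ of the $w_j$ with coefficients $O(1+|w|)$. Then $\beta_\ell(w')\le C(1+|w|)\ell^{-1/3}$. A maximal coupling of $\delta_{w'}*\lambda_\ell$ and $\lambda_\ell$ gives the claim with $R=R_0+2$.
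\end{proof}

\subsection{Proof of Theorems \ref{rate} and \ref{irr}}

\begin{proof}[Proof of Theorem \ref{rate}]
Restricting $\nu_0$ to $\{|z|\le K\}$, $K\ge1$, removes a convolution factor from $P_t(x)$ that does not depend on $x$. This can only increase $\Delta_t$. It changes $\gamma_t$ by at most $2t\nu_0(|z|>K)$ in norm, so it preserves Condition \ref{cN} for large $K$. We may therefore assume that $\nu_0$ has bounded support and that \eqref{minor} holds.

{\bf Step 1.} We first treat initial points drawn from $\gamma_1$. Put
\[
f_k(x)=\|P_k(x)-\gamma_{k+1}\|,\qquad a_k=\int f_k\,d\gamma_1,\qquad\lambda_k=\gamma_kQ_1*\rho.
\]
By \eqref{conv},
\[
P_k(x)Q_1*\rho=Q_{k+1}(x)*\lambda_k,\qquad\lambda_{k+1}=\gamma_1Q_{k+1}*\lambda_k.
\]
So \eqref{rec} gives $a_{k+1}\le(1-\eps)a_k+\eps c_k$, where
\[
c_k=\int\|Q_{k+1}(x)*\lambda_k-\lambda_{k+1}\|\,\gamma_1(dx).
\]
By convexity and Lemma \ref{ent},
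\[
a_{k+1}^2\le(1-\eps)a_k^2+2\eps\big(H(\lambda_{k+1})-H(\lambda_k)\big).
\]
Since $\sbd(B)\le0$, the first moment of $\lambda_k$ grows at most polynomially. Summing and using \eqref{Hbd}, we obtain
\begin{equation}\label{suma}
\sum_{k<\ell}a_k^2\le\frac4\eps+2\big(H(\lambda_\ell)-H(\lambda_0)\big)\le C\log\ell,\qquad\ell\ge2.
\end{equation}

{\bf Step 2.} We show that $\bar\Delta_{k+1}\le Ca_k$. Let $2r$ be the radius of $S$, and let $|w|\le r$. We have $\Delta_k(x+w,x)\le f_k(x+w)+f_k(x)$ and $\int f_kd\rho\le a_k/\eps$. Averaging over the concentric ball of radius $r$, we find $x\in S$ with $x+w\in S$ and $\Delta_k(x+w,x)\le Ca_k$.

Choose $x_*\in D$ with $x_*-S\subset D$. By \eqref{mono}, $\Delta_k(y+w,y)\le Ca_k$ for all $y\in x_*+D$ and $|w|\le r$. Chaining along segments gives $\Delta_k(y,y')\le C(1+|y-y'|)a_k$ on $x_*+D$. Now integrate $f_k(y)\le\Delta_k(y,y')+f_k(y')$ against $\gamma_1(dy')$ over $x_*+D$, which has positive mass by Lemma \ref{id}(i). This yields
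\[
f_k(y)\le C(1+|y|)a_k,\qquad y\in x_*+D.
\]
For arbitrary $x,w\in D$, a second use of \eqref{mono} gives
\begin{align*}
\Delta_k(x+w,x)&\le\Delta_k(x+w,x+w+x_*)+\Delta_k(x+w+x_*,x)\\
&\le\Delta_k(x,x+x_*)+\Delta_k(x+w+x_*,x)\\
&\le2f_k(x)+C(1+|x|+|w|)a_k.
\end{align*}
Integrating against $\gamma_1(dx)Q_1(v,dw)$, we get $\Delta_{k+1}(v,0)\le Ca_k$ for $v\in D$ with $|v|\le1$, as required.

Together with \eqref{suma}, this proves the first bound in \eqref{ratebd}. The second follows since $t\bar\Delta_t^2\le\int_0^t\bar\Delta_s^2ds$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irr}]
Assume \eqref{minor}. Let $p(t)=-\psi_t(-\mathbf 1)\in\R_+^m$, where $\mathbf 1=(1,\dots,1)$. By the Perron--Frobenius theorem, $Br=0$ for a strictly positive vector $r$. By \eqref{ric}, $q=\<r,p\>$ satisfies $q'=-\sum_ir_iR_i(-p)\le0$. So $p$ is bounded, and since some $N_i\ne\{0\}$,
\[
q'\le-c\,(\min_jp_j)^2.
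\]
Each coordinate of $u\mapsto-\psi_1(-u)$ is increasing and concave on $\R_+^m$ and vanishes at $0$. It is positive at every $e_k$, because $e^B$ has positive entries. Hence $\min_jp_j(t+1)\ge cq(t)\ge cq(t+1)$. Thus $q'\le-cq^2$ on $[1,\infty)$, and $|p(t)|\le C/t$.

Let $v\in D$ with $|v|\le1$. Since $\|\delta_y*\rho-\rho\|\le C(1-e^{-\<\mathbf 1,y\>})$ for $y\in D$, inequality \eqref{rec} gives
\begin{align*}
\Delta_{k+1}(v,0)&\le(1-\eps)\Delta_k(v,0)+\eps\|Q_{k+1}(v)*\rho-\rho\|\\
&\le(1-\eps)\Delta_k(v,0)+C\<v,p(k+1)\>.
\end{align*}
Iterating, we get $\bar\Delta_k\le C/k$, and the theorem follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}: sufficiency}

For $h\in\cH$ put
\[
o_h(t,x)=\int|h(t+1,y)-h(t,x)|\,P_1(x,dy).
\]
The next lemma shows that it is enough to bring two copies within a bounded distance at a late time.

\begin{lemma}\label{osc}
Assume \eqref{minor}.

{\rm(i)} For each $R>0$ there is $C_R$ such that, for $h\in\cH$, $t\ge0$ and $|x-y|\le R$,
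\[
|h(t,x)-h(t,y)|\le C_R\big(o_h(t,x)+o_h(t,y)\big).
\]

{\rm(ii)} Fix $h\in\cH$ and $x\in D$. Let $X$ start at $x$ and be Markov with respect to a filtration. Let $\sigma\ge k_0$ be a finite stopping time with countably many values. Then $\E h(\sigma,X(\sigma))=h(0,x)$, and $\E o_h(\sigma,X(\sigma))\to0$ as $k_0\to\infty$, uniformly in $\sigma$.
\end{lemma}

\begin{proof}
(i) Use \eqref{split}, and take $\omega$ from Lemma \ref{id}(ii) for $\gamma_1$. By \eqref{mono} and \eqref{mom},
\[
\Delta_1(x,y)\le2-2\iint\omega(w-w')\,Q_1(v,dw)Q_1(v',dw')\le2-2c_R
\]
with $c_R>0$. Integrate $|h(t,x)-h(t,y)|\le|h(t,x)-h(t+1,\cdot)|+|h(t+1,\cdot)-h(t,y)|$ against $P_1(x)\wedge P_1(y)$, which has mass at least $c_R$.

(ii) The process $V_t=h(t,X(t))$ is a bounded martingale, and
\[
\big(\E o_h(\sigma,X(\sigma))\big)^2\le\E(V_{\sigma+1}-V_\sigma)^2\le\lim_{t\to\infty}\E V_t^2-\E V_{k_0}^2.\qedhere
\]
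\end{proof}

Assume Conditions \ref{cN} and \ref{cU}, and normalize time so that \eqref{minor} holds. We argue by induction on $m+d$. The case $d=0$ is trivial, and Theorem \ref{rate} covers $\sbd(B)\le0$. So let $\sbd(B)>0$. There are four steps.

\medskip
{\bf Step 1. Passing to a quotient.} Let $K\subset I$ be such that $i\in K$ and $i\preceq k$ imply $k\in K$. Then $E=\R^{K\cup J}$ is $B$-invariant and contains $N_j$ for $j\in K$. Suppose that $W\subset E$ is a $B$-invariant subspace containing these $N_j$, that $K\ne\emptyset$ or $W\neq\{0\}$, and that
\begin{equation}\label{period}
h(0,x)=h(0,y)\qquad\text{for all }h\in\cH\text{ and }x,y\in D\text{ with }x-y\in W.
\end{equation}
We claim that $X$ then has the coupling property.

Let $\pi:\R^d\to\R^d/W=\R^{I\setminus K}\times E/W$ be the projection. For $j\in K$, the function $R_j$ vanishes on the annihilator of $W$. The vectors $e_i$, $i\in I\setminus K$, belong to this annihilator, and $B^\top$ preserves it. So \eqref{aff} and \eqref{ric} restrict to it. It follows that $\pi X$ is an affine process on $\R_+^{I\setminus K}\times E/W$. Its parameters are the images under $\pi$ of those of $X$, except that the change of truncation adds a vector in $E/W$ to $\pi b$.

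Condition \ref{cN} passes to $\pi X$. So does Condition \ref{cU}. Indeed, a type outside $K$ is heavy for $\pi X$ exactly when it is heavy for $X$, and the eigenvectors to be considered are those eigenvectors of $B^\top$ that annihilate $W$, hence all $N_j$ with $j\in K$. By induction, $\pi X$ has the coupling property.

Since $\cH$ is stable under time shifts, \eqref{period} holds at every time $t$. Couple $P_t(x)$ and $P_t(y)$ so that the projections agree with maximal probability. For $h\in\cH$ and any $x,y\in D$, we get
\[
|h(0,x)-h(0,y)|\le\|h\|_\infty\,\|P_t(x)\circ\pi^{-1}-P_t(y)\circ\pi^{-1}\|\longrightarrow0.
\]
This proves the claim. It remains to find $K$ and $W$.

\medskip
{\bf Step 2. The case of a heavy type.} Choose $i\in I$ with $\int\log^+z_i\,\nu_0(dz)=\infty$. Let $K=\{j:i\preceq j\}$, and let $W$ be the smallest $B$-invariant subspace containing $N_j$ for all $j\in K$. We verify \eqref{period}.

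Let $Y$ have semigroup $(Q_t)$ and start at $v\in D\cap E$. Its types outside $K$ have mean zero and so vanish. By \eqref{sde},
\begin{equation}\label{inW}
Y(t)-e^{tB}v\in W.
\end{equation}
Take $v=e_i$, and suppose that $\<u,Y(1)\>$ is almost surely constant for some $u\in\R^d$. Then the martingale $\<u,e^{(1-s)B}Y(s)\>$, $s\le1$, has zero quadratic variation. Since $\E Y_j(s)>0$ for $j\in K$ and $s>0$, the vector $u$ annihilates $e^{sB}N_j$ for $s\in[0,1]$, and hence $W$. So Lemma \ref{rw} applies to $\kappa=Q_1(e_i)$ with this space $W$.

Let $x-y\in W$, and take $z,v,v'$ from \eqref{split}. Then $v,v'\in D\cap E$. Let $Z,Y,Y'$ be independent, with semigroups $(P_t),(Q_t),(Q_t)$ and initial values $z,v,v'$. Then $X=Z+Y$ and $X'=Z+Y'$ have semigroup $(P_t)$ and start at $x$ and $y$. By \eqref{inW}, $Y(t)-Y'(t)\in W$.

Fix $A>3K_0$, with $K_0\ge0$ as in \eqref{mom}. We claim that almost surely $Z_i(k)\ge e^{Ak}$ for infinitely many integers $k$. Let $c_0=\min_{s\le1}|\<\psi_s(-e_i),e_i\>|>0$. By concavity, $\int e^{-y_i/a}Q_s(\xi,dy)\le e^{-c_0\xi_i/a}$ for $a\ge1$, $s\le1$ and $\xi\in D$. Hence
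\[
Q_s(\xi,\{y_i\ge a\})\ge1-e^{-1}\qquad\text{if }\xi_i\ge2a/c_0.
\]
Represent $Z$ by \eqref{cluster}, and count the $l$ with $\tau_l\in(k-1,k]$ and $Y_i^l(k-\tau_l)\ge e^{Ak}$. For $k=1,2,\dots$ these counts are independent Poisson variables. Their means have infinite sum by the choice of $i$, which proves the claim.

Let $\tau$ be the first integer $k\ge k_0$ with $Z_i(k)\ge e^{Ak}$. Put $\ell=\lfloor Z_i(\tau)\rfloor$ and $\sigma=\tau+1$. Given the past at $\tau$, the law of $Z(\sigma)$ is
\[
P_1(Z(\tau)-\ell e_i)*\kappa^{*\ell}.
\]
Condition on the first summand and on $Y(\sigma),Y'(\sigma)$. Couple the second summand by Lemma \ref{rw}, with $w=Y(\sigma)-Y'(\sigma)$. By Lemma \ref{osc},
\begin{align*}
|h(0,x)-h(0,y)|\le{}&C_R\,\E\big[o_h(\sigma,X(\sigma))+o_h(\sigma,X'(\sigma))\big]\\
&+C\|h\|_\infty\sum_{k\ge k_0}e^{-Ak/3}\,\E\big[1+|Y(k+1)|+|Y'(k+1)|\big].
\end{align*}
Both terms tend to $0$ as $k_0\to\infty$, by Lemma \ref{osc}(ii) and \eqref{mom}. This proves \eqref{period}.

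\medskip
{\bf Step 3. Regularization.} For $s\ge0$ and $w\in\R^J$, define
\[
T_{s,w}h(t,x)=h(t+s,x+e^{tB}w).
\]
By \eqref{conv}, $T_{s,w}$ maps $\cH$ into itself, and $T_{s,w}T_{s',w'}=T_{s+s',\,w+e^{sB}w'}$. Call $h$ \emph{regular} if $(s,w)\mapsto T_{s,w}h$ is continuous in the supremum norm. If $\phi$ is a continuous probability density with compact support in $(0,\infty)\times\R^J$, a change of variables shows that
\[
h_\phi=\iint\phi(s,w)\,T_{s,w}h\,ds\,dw
\]
is regular. We show that $h_\phi(0,x)\to h(0,x)$ as the support of $\phi$ shrinks to the origin.

For a finite measure $\mu$ on $D$, put
\[
\Omega_k(\mu)=\limsup_{(s,w)\to0}\Big|\int(T_{s,w}h-h)(k,y)\,\mu(dy)\Big|.
\]
This is subadditive in $\mu$ and bounded by $2\|h\|_\infty\|\mu\|$. Also $\Omega_k(\mu)=\Omega_{k+1}(\mu P_1)$. The integral is at most $\|h\|_\infty\|\delta_{e^{kB}w}*\mu-\mu P_s\|$ in absolute value, so Lemma \ref{fluid}(i) gives $\Omega_k(\mu)=0$ for absolutely continuous $\mu$. By \eqref{minor}, the singular part of $\mu P_1$ has mass at most $(1-\eps)\|\mu\|$. Discarding the absolutely continuous part at each step, we get $\Omega_0(\delta_x)\le2\|h\|_\infty(1-\eps)^k$ for all $k$. So $\Omega_0(\delta_x)=0$, as required.

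\medskip
{\bf Step 4. The case of no heavy type.} Take $K=\emptyset$ and
\[
W=\{v\in\R^J:h(t,x+rv)=h(t,x)\text{ for all }h\in\cH,\ t\ge0,\ x\in D,\ r\in\R\}.
\]
This subspace satisfies \eqref{period}. By \eqref{conv}, $e^{-sB}W\subset W$ for $s\ge0$, so $W$ is $B$-invariant. We must show that $W\ne\{0\}$. The idea is that, when $X_J$ is very large, a very small shift in time acts as a translation in space.

Let $B^\top u=\lambda u$ with $u\ne0$ and $\mathrm{Re}\,\lambda>0$. No type is heavy, so $\int\log^+|z_I|\,\nu_0(dz)<\infty$. Condition \ref{cU} then gives $\int\log^+|\<u,z_J\>|\,\nu_0(dz)=\infty$. In the notation of \eqref{cluster}, put
\[
G_k=\sum_{\tau_l\le k}Be^{-\tau_lB}z_J^l.
\]
This is a sum of independent increments, and $\<u,Be^{-\tau_lB}z_J^l\>=\lambda e^{-\lambda\tau_l}\<u,z_J^l\>$. For $A>0$, consider the event that $(k-1,k]$ contains exactly one $\tau_l$ and that $|\<u,z^l_J\>|>e^{Ak}$. These events are independent and their probabilities have infinite sum. Hence $\limsup k^{-1}\log|G_k|=\infty$ almost surely.

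Let $\Lambda$ be the set of limits of $G_k/|G_k|$ along subsequences on which $k^{-1}\log|G_k|\to\infty$. It is compact and nonempty, and it does not depend on any finite number of the increments. Apply Kolmogorov's zero--one law to its distances from countably many points. We see that $\Lambda$ is almost surely constant. Fix $v\in\Lambda$, a unit vector in $\R^J$. We will show that
\begin{equation}\label{goal}
h(0,x+rv)=h(0,x)\qquad\text{for regular }h,\ x\in D,\ r>0.
\end{equation}
By Step 3 and time shifts, this implies $v\in W$.

Let $X$ start at $x$. Almost surely $|z_I^l|=O(e^{\tau_l})$. Conditioning on the Poisson points and using \eqref{mom} and the Borel--Cantelli lemma, we see that the first two terms of \eqref{cluster} grow at most exponentially along the integers. Put $\xi_k=e^{-kB}X_J(k)$. Then $X_I(k)$ and $B\xi_k-G_k$ grow at most exponentially. Define
\[
s_k=\frac{r}{1+\lfloor|B\xi_k|\rfloor},\qquad w_k=e^{s_kB}\xi_k-\xi_k=\int_0^{s_k}e^{sB}B\xi_k\,ds.
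\]
Almost surely there is a subsequence along which $s_k(1+|X_I(k)|)\to0$ and $w_k\to rv$. So for $\theta\in(0,1)$ the stopping time
\[
\tau=\min\{k\ge k_0:\ s_k(1+|X_I(k)|)\le\theta,\ |w_k-rv|\le\theta\}
\]
is finite. The stopping time $\sigma=\tau+s_\tau$ takes countably many values.

Put $\tilde X=X(\sigma)-e^{\tau B}w_\tau$. By \eqref{conv}, its law given the past at $\tau$ is $\delta_{X_J(\tau)}*P_{s_\tau}(X_I(\tau))$. Let $h'=T_{0,rv}h$ and $h''=T_{s_\tau,w_\tau}h$. By \eqref{mom}, the weak convergence $\gamma_s\to\delta_0$ and the regularity of $h$,
\[
\mathbb P(|\tilde X-X(\tau)|>1)\le\eta(\theta),\qquad\|h''-h'\|_\infty\le\eta(\theta),
\]
where $\eta(\theta)$ does not depend on $k_0$ and tends to $0$ with $\theta$. Moreover,
\[
h''(\tau,\tilde X)=h(\sigma,X(\sigma)),\qquad o_{h''}(\tau,\tilde X)=o_h(\sigma,X(\sigma)).
\]
Apply Lemma \ref{osc}(i) to $h'$ at the points $X(\tau)$ and $\tilde X$. Taking expectations, we obtain
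\begin{align*}
|h(0,x+rv)-h(0,x)|&=|\E h'(\tau,X(\tau))-\E h(\sigma,X(\sigma))|\\
&\le C\,\E\big[o_{h'}(\tau,X(\tau))+o_h(\sigma,X(\sigma))\big]+C\eta(\theta).
\end{align*}
Let $k_0\to\infty$ and then $\theta\to0$. This proves \eqref{goal} and completes the induction.\qed

\subsection{Proof of Theorem \ref{main}: necessity}

Assume that all types are fed and that $X$ has the coupling property. Let $L$ be the set of types that are not heavy. Then $\int\log^+|z_L|\,\nu_0(dz)<\infty$, and $i\preceq k\in L$ implies $i\in L$.

\medskip
{\bf Step 1. Condition \ref{cN} holds.} Choose $t$ with $\int_{[0,1]^d}\Delta_t(v,0)dv<1$, and take $x$ and $U$ from Lemma \ref{fluid}(ii). By \eqref{mono}, $\|UP_t-P_t(x)\|<1$. The absolutely continuous part of $UP_t$ has mass greater than $1/2$, so $P_t(x)$ is non-singular. By \eqref{conv}, $P_t(y)$ is non-singular for all $y\in x+D$. It suffices to find $s$ with $\gamma_s(x+D)>0$, since then $\gamma_{s+t}$ is not carried by a null set.

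Suppose that, for some $i\in I$, the $i$th marginal of $\gamma_s$ is a point mass for every $s$. As $i$ is fed, $\gamma_1=\delta_{ae_i}*\gamma'$ with $a>0$ and $\gamma'$ a law on $D$. Then $Q_s(ae_i)$ is a convolution factor of $\gamma_{s+1}$. Its $i$th marginal is therefore the point mass at its mean $a(e^{sB})_{ii}>0$. This gives $\Delta_s(ae_i,0)=2$ for all $s$, a contradiction. Since $\gamma_s$ is a factor of $\gamma_{s'}$ for $s<s'$, Lemma \ref{id}(i) applies to $\gamma_s$ for large $s$.

\medskip
{\bf Step 2. The matrix $B_{LL}$ has no eigenvalue with positive real part.} Suppose otherwise. Among the communicating classes $K\subset L$ with $\sbd(B_{KK})>0$, choose one that is minimal for $\preceq$, and put $\lambda=\sbd(B_{KK})$. Let $A$ be the set of types outside $K$ that precede $K$. Then $A\subset L$, and $e^{sB_{AA}}$ grows at most polynomially. Let $r\in\R^K$ have positive entries and satisfy $B_{KK}r=\lambda r$.

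For $\theta\ge0$ put $p(s)=-\psi_s(-\theta\mathbf 1_K)$ and $q(s)=\<r,p(s)\>$. By Jensen's inequality $0\le p(s)\le\theta e^{sB^\top}\mathbf 1_K$, so $p$ is supported on $A\cup K$. For $i\in K$, the equation \eqref{ric} for $p_i$ involves only $p_K$, and $R_i(-p)=o(|p_K|)$ as $p_K\to0$. Hence there is $q_0>0$ such that
\[
q'\ge\lambda q/2\qquad\text{whenever }q\le2q_0.
\]
In particular $q$ cannot fall below $q_0$ once it has reached that level. Given $t$, continuity in $\theta$ lets us choose $\theta$ with $q(t)=q_0$. Then $q(s)\le q_0e^{-\lambda(t-s)/2}$ for $s\le t$.

Since $R_i(-p)\ge0$, we have $p_A'\le B_{AA}^\top p_A+B_{KA}^\top p_K$, with $p_A(0)=0$. The matrix $e^{sB_{AA}^\top}$ is nonnegative, so variation of constants yields $|p(s)|\le Ce^{-\lambda(t-s)/2}$, with $C$ independent of $t$. Therefore
\[
-\int_0^tF(-p(s))\,ds\le C+\int\nu_0(dz)\int_0^\infty1\wedge\big(C|z_L|e^{-\lambda s/2}\big)\,ds=:C_*<\infty.
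\]
Testing against $e^{-\theta\<\mathbf 1_K,\cdot\>}$ in \eqref{aff} gives $\Delta_t(r,0)\ge e^{-C_*}(1-e^{-q_0})$ for all $t$, a contradiction.

\medskip
{\bf Step 3. Condition \ref{cU} holds.} Suppose that it fails for $u$ and $\lambda$. Then $u$ annihilates $N_i$ for $i\in I\setminus L$. In \eqref{sde}, only $M^0$ and the $M^i$ with $i\in L$ contribute to $e^{-\lambda t}\<u,X(t)\>$, with integrand $e^{-\lambda s}u$. By Step 2, the means of the coordinates in $L$ grow at most polynomially for $X^\circ$ and under $(Q_t)$. So \eqref{mart} gives
\[
\sup_t\E\big|e^{-\lambda t}\<u,X^\circ(t)\>\big|<\infty,\qquad
\sup_t\int\big|e^{-\lambda t}\<u,y\>\big|\,Q_t(z,dy)\le|\<u,z\>|+C(1+|z_L|).
\]
Start $X$ at $0$ and use \eqref{cluster}. Given the Poisson points, the mean of $|e^{-\lambda t}\<u,X(t)\>|$ is bounded, for all $t$, by
\[
C+C\sum_le^{-\tau_l\mathrm{Re}\,\lambda}\big(1+|\<u,z^l\>|+|z_L^l|\big).
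\]
The logarithmic moments make this sum almost surely finite. So the laws of $e^{-\lambda t}\<u,X(t)\>$, $t\ge0$, are tight.

By Step 2, $u$ is not supported on $L$. Choose $j\notin L$ with $u_j\ne0$. Under $Q_t(ae_j)$, $a>0$, the coordinates in $L$ vanish at all times, and \eqref{sde} shows that $e^{-\lambda t}\<u,\cdot\>$ equals $au_j$ almost surely. Moving the initial point from $0$ to $ae_j$ therefore translates the tight family by $au_j$. For large $a$ this gives $\Delta_t(ae_j,0)\ge1$ for all $t$, a contradiction.\qed

\end{document}
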